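\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\gH{{\mathfrak H}}
\newcommand\gK{{\mathfrak K}}
\newcommand\gL{{\mathfrak L}}
\newcommand\cH{{\mathcal H}}
\newcommand\cD{{\mathcal D}}
\newcommand\ff{\varphi}
\newcommand\dup{\{T_1,T_2\}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand\cran{\overline{\ran}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Operator holes from one identity]
{Operator holes and sectorial extensions of dual pairs:
a proof by one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dual pair of contractions, sectorial extension, completion,
operator hole, Schur complement}
\subjclass[2020]{Primary 47A20; Secondary 47A57, 47B44}

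\begin{abstract}
A short proof is given of Malamud's description of the
$C_{\gH}(\ff)$-extensions of a dual pair of symmetric contractions.
It rests on one identity for quadratic forms and uses neither the
parametrization of contractive block matrices nor approximation by
strict contractions. The same identity yields the Schur complement
formulas for noncontractive extensions. The description of all proper
and improper extensions of a symmetric contraction is obtained too.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of M.~G.~Krein \cite{Kr}, extensions of a nonnegative
operator $A$ in a Hilbert space $\gH$ have been studied through the
symmetric contraction $(I-A)(I+A)^{-1}$, which is defined on a subspace
$\gH_1\subset\gH$. Under this transformation $m$-sectoriality with
half-angle $\ff\in(0,\pi/2]$ turns into the pair of inequalities
\begin{equation}\label{1.1}
\|T\sin\ff\pm i\cos\ff\cdot I\|\le 1 .
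\end{equation}
The bounded operators on $\gH$ satisfying \eqref{1.1} form the class
$C_\gH(\ff)$, and $C_\gH(0)$ is the class of selfadjoint contractions.

We consider two problems, keeping the labels they have in M.~Malamud's
paper \cite{M}.

\smallskip
{\bf Problem 1C.} Find all $T\in C_\gH(\ff)$ which extend a given
symmetric contraction $T_1:\gH_1\to\gH$.

{\bf Problem 2C.} Let $T_1,T_2:\gH_1\to\gH$ be symmetric contractions
forming a dual pair. Decide for which $\ff$ there is $T\in C_\gH(\ff)$
with $T\supset T_1$ and $T^*\supset T_2$, and find all such $T$.
\smallskip

For $T_1=T_2$ Problem 2C was solved by Krein \cite{Kr} when $\ff=0$ and by
Yu.~Arlinski\u{\i} and E.~Tsekanovski\u{\i} \cite{AT} when $\ff>0$. For
$\ff=\pi/2$ it is a case of the contractive completion problem. That problem
is always solvable (see \cite{P}), and its solutions form an operator ball
\cite{AG,DKW,ShY}; other proofs are in \cite{FF,AHS,BR}. The general
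solution of Problem 2C is the main theorem of \cite{M} (Theorem~3.4 there).
There is a least admissible angle $\ff_1$, and for $\ff\ge\ff_1$ the
solutions fill an operator ``hole'', that is, an intersection of two
operator balls.

We know of two proofs of this theorem, both in \cite{M}. The first applies
the ball parametrization of \cite{AG,DKW,ShY} to each of the operators in
\eqref{1.1} and intersects the resulting balls. For uniqueness it appeals to
the description of the extreme points of the unit ball. The second proof
goes through a long computation of Schur complements, made under
invertibility assumptions which are then removed by a passage to the limit.

Our starting point is to test contractivity on two vectors instead of one:
$\|T\|\le1$ means that
\[
\|f\|^2+\|g\|^2-2\re(Tf,g)\ge0\qquad\text{for all } f,g .
\]
The cross term is linear in $T$. For the operators in \eqref{1.1} the
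components of $f$ and $g$ in $\gH_1$ can be collected into a single square,
and this square has infimum zero (Lemma \ref{lem:id}). What is left is an
inequality for the unknown block, which the Riesz representation theorem
solves. Necessity and sufficiency are thus obtained together, and no
completion theorem is needed.

Theorems \ref{th:main}, \ref{th:all} and \ref{th:schur} below are results of
\cite{M}, where the second is credited to joint work with V.~Kolmanovich.
Our contribution is their proof, and its ingredients have the following
sources. The form above belongs to the matrix
$\left(\begin{smallmatrix}I&-T^*\\-T&I\end{smallmatrix}\right)$, a standard
device in completion problems (see \cite{BW}). Minimizing over a subspace is
Krein's shorting \cite{Kr}. The unitary $J$ of Lemma \ref{lem:id} is the
Julia--Halmos dilation \cite{H}, and factorizations through such unitaries
are a classical way of showing that a completion is contractive
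(cf.\ \cite{Da,FF}). Taking the half-sum and half-difference of two
contractions, as we do in Theorem \ref{th:main}, comes from
\cite[Lemma 3.3]{M}. The closest relative of Lemma \ref{lem:id} known to us
is an identity for $\|f\|^2-\|Tf\|^2$ due to Arlinski\u{\i}, Hassi and de
Snoo \cite{AHS}; see also \cite[Section 3]{Ar}. That identity is written for
matrices already in parametrized form, whereas ours holds for every bounded
extension.

Section 2 fixes the setting and proves the one auxiliary lemma we need.
The main theorem is proved in Subsections 3.1 and 3.2, and Problem 1C is
solved in Subsection 3.3. Section 4 treats noncontractive extensions. No
result of the cited papers is used in the proofs.

\smallskip
{\bf Notations.} All Hilbert spaces are complex. We write $[\gK,\gL]$ for
the bounded operators from $\gK$ to $\gL$, $[\gK]:=[\gK,\gK]$, and $\cran$
for the closure of the range. For a contraction $X$ we put
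$D_X:=(I-X^*X)^{1/2}$. If $R\ge0$, then $R^{-1}$ is the inverse of the
restriction of $R$ to $\cran R$. A maximal partial isometry is an isometry
or the adjoint of one. Throughout,
\[
s:=\sin\ff,\qquad c:=\cos\ff ,
\]
and a condition containing $\pm$ is required for both signs.

\section{Preliminaries}

\noindent{\bf 2.1. Contractions and quadratic forms.}
For $X\in[\gK,\gL]$ put
\[
\Phi_X(f,g):=\|f\|^2+\|g\|^2-2\re(Xf,g),\qquad f\in\gK,\ g\in\gL .
\]
Completing the square in $g$ or in $f$ gives
\begin{equation}\label{2.1}
\min_g\Phi_X(f,g)=\|f\|^2-\|Xf\|^2,\qquad
\min_f\Phi_X(f,g)=\|g\|^2-\|X^*g\|^2 .
\end{equation}
In particular, $X$ is a contraction if and only if $\Phi_X\ge0$.

The next lemma is a well-known two-sided form of Douglas' lemma \cite{Do};
it is also Lemma 3.1 of \cite{M}.

\begin{lemma}\label{lem:fact}
Let $Z\in[\gK,\gL]$, and let $R_r\in[\gK]$, $R_l\in[\gL]$ be nonnegative.
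The following are equivalent:

{\rm(a)} $2\re(Zf,g)\le\|R_rf\|^2+\|R_lg\|^2$ for all $f,g$;

{\rm(b)} $|(Zf,g)|\le\|R_rf\|\,\|R_lg\|$ for all $f,g$;

{\rm(c)} $Z=R_lKR_r$ for a contraction $K\in[\cran R_r,\cran R_l]$.

\noindent
Moreover, $K\mapsto R_lKR_r$ is injective on $[\cran R_r,\cran R_l]$.
\end{lemma}

\begin{proof}
To get (b) from (a), replace $f,g$ by $te^{i\theta}f,\ t^{-1}g$ and optimize
over $\theta$ and $t>0$. If (b) holds, then $\{R_rf,R_lg\}\mapsto(Zf,g)$ is a
well-defined sesquilinear form of norm at most one on
$\ran R_r\times\ran R_l$, and the Riesz theorem gives (c). Clearly (c)
implies (a). Finally, the numbers $(KR_rf,R_lg)$ determine $K$ by density.
\end{proof}

\noindent{\bf 2.2. Dual pairs of symmetric contractions.}
Let $\gH=\gH_1\oplus\gH_2$. As in \cite[Theorem 3.4]{M}, a dual pair of
symmetric contractions is a pair of contractions
\[
T_1=\binom{T_{11}}{T_{21}},\qquad T_2=\binom{T_{11}}{T_{12}^*}
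\]
in $[\gH_1,\gH]$ with a common upper block $T_{11}=T_{11}^*$. Put
$D:=D_{T_{11}}$ and $\cD:=\cran D$. Since $T_{11}$ commutes with $D$, it
leaves $\cD$ invariant. Contractivity of $T_1$ and $T_2$ means that
$\|T_{21}h\|\le\|Dh\|$ and $\|T_{12}^*h\|\le\|Dh\|$ for $h\in\gH_1$. By
Lemma \ref{lem:fact}, with one of $R_l,R_r$ equal to $I$, this is the same as
\[
T_{21}=VD,\qquad T_{12}=DU
\]
with uniquely determined contractions $V\in[\cD,\gH_2]$, $U\in[\gH_2,\cD]$.

An extension of $\dup$ is an operator $T\in[\gH]$ with $T\supset T_1$ and
$T^*\supset T_2$. Only its lower right block is free, so the extensions are
exactly the operators
\begin{equation}\label{2.2}
T=\begin{pmatrix}T_{11}&DU\\ VD&-VT_{11}U+Y\end{pmatrix},
\qquad Y\in[\gH_2].
\end{equation}
Those lying in $C_\gH(\ff)$ form the set $\Ext_{\dup}(\ff)$. We put
\[
\cH_1:=\cran D_U,\qquad \cH_2:=\cran D_{V^*},
\]
and for $K\in[\cH_1,\cH_2]$ we denote by $T_K$ the operator \eqref{2.2} with
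$Y=D_{V^*}KD_U$. Distinct $K$ give distinct $T_K$.

\medskip
\noindent{\bf 2.3. The operator $Q$ and the angle $\ff_1$.}
Let $q$ be the least nonnegative constant such that
\[
|((I-VU)f,g)|\le q\,\|D_Uf\|\,\|D_{V^*}g\|,\qquad f,g\in\gH_2,
\]
with $q=\infty$ if there is none. By Lemma \ref{lem:fact}, $q$ is finite
exactly when $I-VU=D_{V^*}QD_U$ for some $Q\in[\cH_1,\cH_2]$. In that case
$q=\|Q\|$, and $Q$ is the closure of the operator
$Q_0=D_{V^*}^{-1}(I-VU)D_U^{-1}$ of \cite{M}. Put
\[
\ff_1:=\arccos\frac1{\max\{q,1\}}\in[0,\pi/2].
\]
This equals $\arccos(\|Q_0\|^{-1})$ except in one degenerate case, where
the latter has no meaning (Remark \ref{rem:zero}). Lemma \ref{lem:fact}
shows that $\ff\ge\ff_1$ if and only if
\begin{equation}\label{2.3}
c\,(I-VU)=D_{V^*}Q_\ff D_U\quad\text{for a contraction }
Q_\ff\in[\cH_1,\cH_2].
\end{equation}
Here $Q_\ff=Q\cos\ff$ if $q<\infty$, and $Q_{\pi/2}=0$ in all cases.

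\section{Contractive extensions of dual pairs of symmetric contractions}

\noindent{\bf 3.1. The identity.}
Vectors of $\gH$ are written as $f=f_1\oplus f_2$ and $g=g_1\oplus g_2$.

\begin{lemma}\label{lem:id}
Let $\ff\in(0,\pi/2]$, let $T$ be any operator of the form \eqref{2.2}, and put
\[
T_\pm:=sT\pm icI,\qquad Z_\pm:=sY\pm ic\,(I-VU).
\]
Then for all $f_2,g_2\in\gH_2$
\begin{equation}\label{3.1}
\inf_{f_1,g_1\in\gH_1}\Phi_{T_\pm}(f,g)
=\|D_Uf_2\|^2+\|D_{V^*}g_2\|^2-2\re(Z_\pm f_2,g_2).
\end{equation}
\end{lemma}

\begin{proof}
In the space $\gH_1\oplus\cD$ consider
\[
J:=\begin{pmatrix}T_{11}&D\\ D&-T_{11}\end{pmatrix},\qquad
x:=\binom{f_1}{Uf_2},\qquad y:=\binom{g_1}{V^*g_2}.
\]
Since $J=J^*$ and $J^2=I$, the operators $W_\pm:=sJ\pm icI$ are unitary.
Directly from the definitions,
\begin{align*}
\|f\|^2&=\|x\|^2+\|D_Uf_2\|^2, &
(Tf,g)&=(Jx,y)+(Yf_2,g_2),\\
\|g\|^2&=\|y\|^2+\|D_{V^*}g_2\|^2, &
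(f,g)&=(x,y)+((I-VU)f_2,g_2).
\end{align*}
Hence $(T_\pm f,g)=(W_\pm x,y)+(Z_\pm f_2,g_2)$, and, as
$\|x\|=\|W_\pm x\|$,
\[
\Phi_{T_\pm}(f,g)=\|W_\pm x-y\|^2
+\|D_Uf_2\|^2+\|D_{V^*}g_2\|^2-2\re(Z_\pm f_2,g_2).
\]
Only the first term involves $f_1$ and $g_1$. The second component of
$W_\pm x-y$ is $sDf_1$ plus a fixed vector of $\cD=\cran D$, so a choice of
$f_1$ makes it arbitrarily small. A choice of $g_1$ then annihilates the
first component. Thus the first term has infimum zero.
\end{proof}

\noindent{\bf 3.2. The main theorem.}

\begin{theorem}[{\cite[Theorem 3.4]{M}}]\label{th:main}
Let $\dup$ be a dual pair of symmetric contractions and $\ff\in(0,\pi/2]$.
Then:

{\rm(i)} $\Ext_{\dup}(\ff)\ne\emptyset$ if and only if $\ff\ge\ff_1$;

{\rm(ii)} for $\ff\ge\ff_1$ the map $K\mapsto T_K$ is a bijection of the
operator hole
\begin{equation}\label{3.2}
\{K\in[\cH_1,\cH_2]:\ \|K\sin\ff\pm iQ_\ff\|\le1\}
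\end{equation}
onto $\Ext_{\dup}(\ff)$;

{\rm(iii)} for $\ff\ge\ff_1$ the set $\Ext_{\dup}(\ff)$ has exactly one
element if $D_U=0$, or $D_{V^*}=0$, or $Q_\ff$ is a maximal partial isometry.
\end{theorem}

\begin{proof}
(i), (ii). An extension \eqref{2.2} lies in $C_\gH(\ff)$ if and only if
$\Phi_{T_\pm}\ge0$, that is, if and only if the right-hand side of
\eqref{3.1} is always nonnegative. By Lemma \ref{lem:fact} this means that
\begin{equation}\label{3.3}
sY\pm ic\,(I-VU)=D_{V^*}K_\pm D_U
\quad\text{with contractions } K_\pm\in[\cH_1,\cH_2].
\end{equation}
Suppose that \eqref{3.3} holds. The difference of the two equations gives
\eqref{2.3} with $Q_\ff=(K_+-K_-)/(2i)$, so $\ff\ge\ff_1$. Their sum gives
$T=T_K$ with $K=(K_++K_-)/(2s)$. Since $sK\pm iQ_\ff=K_\pm$, this $K$ lies in
\eqref{3.2}.

Conversely, let $\ff\ge\ff_1$ and let $K$ lie in \eqref{3.2}. Then $T_K$
satisfies \eqref{3.3} with $K_\pm=sK\pm iQ_\ff$. The hole is not empty,
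because it contains $K=0$.

(iii) If $\cH_1$ or $\cH_2$ is trivial, then $K=0$ is the only parameter.
For any $K$ in \eqref{3.2} the parallelogram law gives
\[
s^2\|Ku\|^2+\|Q_\ff u\|^2\le\|u\|^2,\qquad
s^2\|K^*v\|^2+\|Q_\ff^*v\|^2\le\|v\|^2 .
\]
So $K=0$ also when $Q_\ff$ or $Q_\ff^*$ is an isometry.
\end{proof}

The following two remarks complement the theorem and are not needed for its
proof.

\begin{remark}\label{rem:zero}
The endpoint $\ff=0$. Expanding the norms, one finds
\[
\|D_Uf\|^2+\|D_{V^*}f\|^2+\|(U-V^*)f\|^2=2\re((I-VU)f,f).
\]
For finite $q$ the right-hand side is at most
$q\,(\|D_Uf\|^2+\|D_{V^*}f\|^2)$. Hence $q\le1$ forces $U=V^*$, and $q<1$
forces $D_U=0$ as well. Conversely, if $U=V^*$, then $I-VU=D_{V^*}D_U$ and
$q\le1$. Thus
\[
\ff_1=0\iff q\le1\iff U=V^* .
\]
A direct proof of the last equivalence was asked for in
\cite[Remark 3.5]{M}. We also see that $q\ge1$ unless $U=V^*$ is an isometry,
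which is the degenerate case mentioned in Subsection 2.3.

The set $\Ext_{\dup}(0)$ consists of the selfadjoint elements of
$\Ext_{\dup}(\pi/2)$, and $T_K=T_K^*$ if and only if $U=V^*$ and $K=K^*$.
So statement (i) remains true for $\ff=0$, and the extensions are then the
$T_K$ with $K\in C_{\cH_1}(0)$.
\end{remark}

\begin{remark}
The conditions in (iii) are also necessary (cf.\ \cite[Lemma 3.3]{M}).
Suppose that neither $P:=Q_\ff$ nor $P^*$ is an isometry. Choose a contraction
$N\in[\cH_1,\cH_2]$ with $B:=\frac12D_{P^*}ND_P\ne0$. By \eqref{2.1},
\[
\Phi_P(u,v)\ge\max\{\|D_Pu\|^2,\|D_{P^*}v\|^2\}\ge2|(Bu,v)| .
\]
Therefore $\|P\pm B\|\le1$, and $iB/s$ is a nonzero element of \eqref{3.2}.
\end{remark}

\noindent{\bf 3.3. Proper and improper extensions of a symmetric contraction.}
Now only $T_1=\binom{T_{11}}{VD}$ is given, and $\Ext_{T_1}(\ff)$ is the set
of its extensions in $C_\gH(\ff)$. For $\ff<\pi/2$ we put
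\[
\Delta:=I-s^2V^*V\in[\cD],\qquad \Delta_*:=I-s^2VV^*\in[\gH_2].
\]
Both operators are bounded below by $c^2>0$, and
$V^*\Delta_*^{-1}=\Delta^{-1}V^*$.

\begin{theorem}[{\cite[Theorem 3.14]{M}}]\label{th:all}
Let $\ff\in[0,\pi/2]$. Then $\Ext_{T_1}(\ff)$ is the disjoint union of the
nonempty sets $\Ext_{\dup}(\ff)$, $T_2=\binom{T_{11}}{U^*D}$, where $U$ runs
through all contractions in $[\gH_2,\cD]$ if $\ff=\pi/2$, and through the
operator ball
\begin{equation}\label{3.4}
U=c^2\Delta^{-1}V^*+s\,\Delta^{-1/2}D_V\,M\,D_{V^*}\Delta_*^{-1/2},
\end{equation}
$M\in[\cran D_{V^*},\cran D_V]$, $\|M\|\le1$, if $\ff<\pi/2$.
\end{theorem}

\begin{proof}
Every $T\in C_\gH(\ff)$ is a contraction, by the parallelogram law. So if
$T\supset T_1$, then $T$ extends exactly one dual pair $\dup$ of symmetric
contractions, with $T_2$ the restriction of $T^*$ to $\gH_1$. By Theorem
\ref{th:main} and Remark \ref{rem:zero} it remains to find the contractions
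$U$ which satisfy \eqref{2.3}. For $\ff=\pi/2$ all of them do.

Let $\ff<\pi/2$ and $U\in[\gH_2,\cD]$. For $f,g\in\gH_2$ and $h\in\cD$ put
\[
\Psi:=\|f\|^2+\|h\|^2-2\re(Uf,h)+(\Delta_*g,g)-2c\re(f-Vh,g).
\]
The minimum over $h$ is attained at $h=Uf-cV^*g$ and equals
\[
\|f\|^2-\|Uf\|^2+\|D_{V^*}g\|^2-2c\re((I-VU)f,g).
\]
Taking $g=0$ and then using Lemma \ref{lem:fact}, we see that $\Psi\ge0$ if
and only if $U$ is a contraction satisfying \eqref{2.3}.

The minimum over $g$ is attained at $g=c\Delta_*^{-1}(f-Vh)$. Since
\[
I-c^2\Delta_*^{-1}=s^2D_{V^*}^2\Delta_*^{-1},\qquad
I-c^2V^*\Delta_*^{-1}V=\Delta^{-1}D_V^2,
\]
it equals
\[
\|sD_{V^*}\Delta_*^{-1/2}f\|^2+\|\Delta^{-1/2}D_Vh\|^2
-2\re\bigl((U-c^2\Delta^{-1}V^*)f,h\bigr).
\]
By Lemma \ref{lem:fact}, $\Psi\ge0$ if and only if $U$ has the form
\eqref{3.4}.
\end{proof}

\section{Noncontractive extensions}

Lemma \ref{lem:id} does not assume that $T$ is a contraction, so it also
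computes the Schur complements studied in \cite[Section 4]{M}. Let
$\ff\in[\ff_1,\pi/2]$, $\ff>0$, and let $K\in[\cH_1,\cH_2]$ be arbitrary. Put
$T:=T_K$, $K_\pm:=sK\pm iQ_\ff$, and
\begin{align*}
G^\pm&:=I-T^*T\pm i\cot\ff\,(T-T^*)=s^{-2}(I-T_\pm^*T_\pm),\\
S^\pm&:=I-TT^*\pm i\cot\ff\,(T-T^*)=s^{-2}(I-T_\pm T_\pm^*).
\end{align*}
As $T_{11}=T_{11}^*$, the upper left blocks of these operators are
$G_{11}=I-T_1^*T_1\ge0$ and $S_{11}=I-T_2^*T_2\ge0$ for either sign.

\begin{theorem}[{\cite[Theorem 4.1]{M}}]\label{th:schur}
The operators $B_\pm:=G_{11}^{-1/2}G_{12}^\pm$ and
$C_\pm:=S_{11}^{-1/2}S_{12}^\pm$ are defined on all of $\gH_2$ and bounded, and
\begin{align}
s^2\,(G_{22}^\pm-B_\pm^*B_\pm)&=D_U(I-K_\pm^*K_\pm)D_U,\label{4.1}\\
s^2\,(S_{22}^\pm-C_\pm^*C_\pm)&=D_{V^*}(I-K_\pm K_\pm^*)D_{V^*}.\label{4.2}
\end{align}
\end{theorem}

\begin{proof}
Here $Z_\pm=D_{V^*}K_\pm D_U$, so the right-hand side of \eqref{3.1} equals
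$\Phi_{K_\pm}(D_Uf_2,D_{V^*}g_2)$. Take the infimum of \eqref{3.1} over
$g_2$ and apply \eqref{2.1} on both sides. Since $\ran D_{V^*}$ is dense in
$\cH_2$, we get
\begin{equation}\label{4.3}
s^2\inf_{f_1}\,(G^\pm f,f)=\|D_Uf_2\|^2-\|K_\pm D_Uf_2\|^2 .
\end{equation}
Fix $f_2$ and put $b:=G_{12}^\pm f_2$. Then
\[
(G^\pm f,f)=\|G_{11}^{1/2}f_1\|^2+2\re(b,f_1)+(G_{22}^\pm f_2,f_2).
\]
By \eqref{4.3} this is bounded below in $f_1$. Replacing $f_1$ by its scalar
multiples gives $|(b,f_1)|\le\mathrm{const}\cdot\|G_{11}^{1/2}f_1\|$. By the
Riesz theorem $b=G_{11}^{1/2}u$ with $u\in\cran G_{11}^{1/2}$, that is,
$u=B_\pm f_2$ is defined. Completing the square, we obtain
\[
\inf_{f_1}\,(G^\pm f,f)=(G_{22}^\pm f_2,f_2)-\|B_\pm f_2\|^2 .
\]
Comparison with \eqref{4.3} shows that $B_\pm$ is bounded and proves
\eqref{4.1}. Taking the infimum of \eqref{3.1} over $f_2$ instead of $g_2$
gives the statements on $S^\pm$ in the same way.
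\end{proof}

\begin{remark}
In the arXiv text of \cite[Theorem 4.1]{M} the factor $i$ is missing from the
definitions of $G^\pm$ and $S^\pm$, and these operators are paired with
$K_\mp$. The case $\gH_1=\{0\}$, in which $T=K$ and $Q=I$, confirms the
pairing in \eqref{4.1} and \eqref{4.2}. It is also the pairing used in the
Introduction of \cite{M}.
\end{remark}

\end{document}
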